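\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Sharp parameter ranges for the spectral localizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\ec}{{\rm ec}}
\newcommand{\ess}{{\rm ess}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\hk}{\hat\kappa}
\newcommand{\hr}{\hat\rho}
\newcommand{\EndProof}{\hfill $\Box$\par\vspace{.2cm}}

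\begin{document}

\maketitle

\begin{abstract}
The half-signature of the spectral localizer is shown to compute the index pairing with a semifinite spectral triple whenever the tuning parameter $\kappa$ and the radius $\rho$ satisfy $\kappa M<2g^2$ and $\rho\geq\sqrt{M/(2\kappa)}+8M/g$. Here $g$ is the gap of the Hamiltonian and $M$ bounds its commutator with the Dirac operator. The norm of the Hamiltonian does not enter. Both constants $2$ are optimal, and a term of order $M/g$ is necessary. For flat Hamiltonians and $\rho\geq 3M/(2g)$, the range $M/(2\rho^2)<\kappa<2g^2/M$ is admissible and neither endpoint can be moved.
\hfill MSC2010: 19K56, 46L80
\end{abstract}

\section{Overview}
\label{sec-Overview}

The spectral localizer of Loring and Schulz-Baldes \cite{LS,LS2} turns an index pairing into the signature of a truncated operator. Schulz-Baldes and Stoiber \cite{SS} carried it over to semifinite spectral triples. The construction depends on two parameters, and this paper is about how they may be chosen. For definiteness, consider the odd pairing of a Dirac operator $D$ with an invertible $a$ having the phase $u=a|a|^{-1}$. Put
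$$
h\;=\;\begin{pmatrix}0&a\\ a^*&0\end{pmatrix}\;,
\qquad
L_\kappa\;=\;\begin{pmatrix}\kappa D&a\\ a^*&-\kappa D\end{pmatrix}\;,
$$
and let $L_{\kappa,\rho}$ be the compression of $L_\kappa$ to the spectral subspace $|D|<\rho$. With $g=\|h^{-1}\|^{-1}$ and $M=\|[D,a]\|$, the main theorem of \cite{SS} asserts that $L_{\kappa,\rho}$ is invertible and
\begin{equation}
\label{eq-Formula}
\langle[u],[D]\rangle\;=\;\tfrac12\,\Sig(L_{\kappa,\rho})\;,
\end{equation}
provided that
\begin{equation}
\label{eq-Old}
\kappa\;\leq\;\frac{g^3}{12\,\|h\|\,M}\;,\qquad \rho\;>\;\frac{2g}{\kappa}\;.
\end{equation}
It also requires $[D,a]$ to lie in the algebra and, for even pairings, the triple to be Lipschitz-regular.

\vspace{.2cm}

The conditions \eqref{eq-Old} are also those of \cite{DSW,vdD}. The best improvement known to us is due to Cerjan and Schulz-Baldes \cite{CS}. In terms of the global gap and of operator norms, they replace $12\|h\|$ by any number larger than $4.56\|h\|+g$ and keep the second inequality. They also allow local gaps and relative norms, and \cite{SB} treats unbounded Hamiltonians. These two directions are not pursued here, nor are the extensions to Hilbert modules in \cite{LM,Kaa}. For the untruncated operator $L_\kappa$ and the usual trace, van den Dungen \cite{vdD} proves a spectral flow formula for $\kappa M<g^2$, without regularity hypotheses.

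\vspace{.2cm}

It is shown below that \eqref{eq-Formula} and its even analogue hold as soon as
\begin{equation}
\label{eq-New}
\kappa\;<\;\frac{2g^2}{M}\;,\qquad \rho\;\geq\;\sqrt{\frac{M}{2\kappa}}\;+\;\frac{8M}{g}\;,
\end{equation}
and without the additional hypotheses of \cite{SS}. Thus $\|h\|$ disappears, the radius grows like $\kappa^{-1/2}$ instead of $\kappa^{-1}$, and the smallest guaranteed radius is of order $M/g$ instead of $\|h\|M/g^2$. The simplest criterion one could hope for is
\begin{equation}
\label{eq-Clean}
\frac{M}{2\rho^2}\;<\;\kappa\;<\;\frac{2g^2}{M}\;,
\end{equation}
because there are counterexamples for every $\kappa$ outside the closure of this interval. We prove that \eqref{eq-Clean} does suffice if $h^2=g^2$ and $\rho\geq 3M/(2g)$, which covers unitaries and flattened Hamiltonians. We also prove that it does not suffice for general $h$, however large $\rho$ is: the number $8$ in \eqref{eq-New} cannot be lowered below $\frac4{25}$. Its best value is not determined here.

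\vspace{.2cm}

Section~\ref{sec-Prelim} collects what is needed from semifinite index theory, and Section~\ref{sec-SpecLoc} states the results. Section~\ref{sec-Inv} proves invertibility. Instead of squaring $L_{\kappa,\rho}$, it tests the commutator bound on two vectors built from $h^{-1}$. Section~\ref{sec-Index} identifies the signature, Section~\ref{sec-Opt} gives the counterexamples, and Section~\ref{sec-App} returns to the weak invariants considered in \cite{SS}.

\section{Semifinite index and spectral flow}
\label{sec-Prelim}

Let $\tau$ be a semifinite faithful normal trace on a von Neumann algebra $\Nn$. We write $\Kk$ for the closed ideal generated by the $\tau$-finite projections, $\|\cdot\|_\ess$ for the norm of $\Nn/\Kk$, and $\chi$ for characteristic functions. Projections are identified with their ranges, and invertible means boundedly invertible. The signature of a self-adjoint $T$ with $\tau$-finite support is $\Sig(T)=\tau(\chi(T>0))-\tau(\chi(T<0))$.

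For projections $p,q\in\Nn$, an operator $T\in p\Nn q$ is $(p\cdot q)$-Fredholm if there is $S\in q\Nn p$ such that $TS-p$ and $ST-q$ lie in $\Kk$. Its index is
$$
\Ind_{(p\cdot q)}(T)\;=\;\tau(\Ker(T)\cap q)\,-\,\tau(\Ker(T^*)\cap p)\;.
$$
The following facts are taken from \cite{CPRS,BCP}. The index is additive under products and invariant under perturbations from $p\Kk q$. If $\|p-q\|_\ess<1$, then $pq$ is $(p\cdot q)$-Fredholm, and its index is the essential codimension
$$
\ec(p,q)\;=\;\tau\big((1-p)\cap q\big)\,-\,\tau\big(p\cap(1-q)\big)\;.
$$
This number vanishes if $\|p-q\|<1$, and equals $\tau(q)-\tau(p)$ if $p$ and $q$ are $\tau$-finite. If in addition $q'$ is a projection with $q-q'\in\Kk$, then $(pq)(qq')-pq'\in\Kk$, and so
\begin{equation}
\label{eq-Add}
\ec(p,q')\;=\;\ec(p,q)\,+\,\ec(q,q')\;.
\end{equation}

\begin{lemma}
\label{lem-SF}
Let $D$ be self-adjoint, invertible and affiliated to $\Nn$, with $D^{-1}\in\Kk$. If $V=V^*\in\Nn$ and $D+V$ is invertible, then $\chi(D+V>0)-\chi(D>0)\in\Kk$. The spectral flow
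$$
\SF(D,D+V)\;:=\;\ec\big(\chi(D>0),\chi(D+V>0)\big)
$$
is a locally constant function on the set of such $V$.
\end{lemma}

\noindent {\bf Proof.}
Every invertible self-adjoint $A$ satisfies, in the strong topology,
\begin{equation}
\label{eq-Sign}
\sgn(A)\;=\;\lim_{Y\to\infty}\frac1\pi\int_{-Y}^{Y}(A+iy)^{-1}\,dy\;.
\end{equation}
If $|D+V|$ and $|D+V'|$ are at least $\mu>0$, it follows that
$$
\sgn(D+V)-\sgn(D+V')\;=\;\frac1\pi\int_\RM(D+V+iy)^{-1}(V'-V)(D+V'+iy)^{-1}\,dy\;.
$$
The integrand lies in $\Kk$ and has norm at most $\|V-V'\|/(\mu^2+y^2)$. Hence the left side lies in $\Kk$ and has norm at most $\|V-V'\|/\mu$. Local constancy now follows from \eqref{eq-Add}.
\EndProof

By its definition, $\SF$ is unitarily invariant and additive on direct sums.

\section{Spectral localizer}
\label{sec-SpecLoc}

Let $(\Aa,\Nn,D)$ be a semifinite spectral triple. Thus $D$ is self-adjoint and affiliated to $\Nn$, and each element of the $*$-algebra $\Aa\subset\Nn$ preserves $\Dom(D)$ and has a bounded commutator with $D$. The unitization of $\Aa$ is denoted by $\Aa^\sim$. As in \cite{SS}, $D$ is taken to be invertible. The signatures below are defined only if $\chi(|D|<\rho)$ is $\tau$-finite. We assume this for all $\rho$, as the proof in \cite{SS} implicitly does. Equivalently, $D^{-1}\in\Kk$.

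\vspace{.2cm}

In the {\it odd case}, let $a\in\Aa^\sim$ be invertible, $u=a|a|^{-1}$ and $\Pi=\chi(D>0)$. The pairing is $\langle[u],[D]\rangle=\Ind_{(\Pi\cdot\Pi)}(\Pi u\Pi)$. Passing to $M_2(\Nn)$, set
$$
D'=\begin{pmatrix}D&0\\0&-D\end{pmatrix},\qquad
H=h=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
In the {\it even case}, there is a grading $\gamma=\diag(1,-1)\in\Nn$ commuting with $\Aa$ and anticommuting with $D$. Let $h=\diag(h_+,h_-)\in\Aa^\sim$ be self-adjoint and invertible, let $p=\chi(h<0)=\diag(p_+,p_-)$, and let $F$ be the lower left entry of $\sgn(D)$. The pairing is\footnote{The definition displayed in the arXiv version of \cite{SS} has the adjoint operator. The spectral flow formula and the main theorem there carry the sign of the convention adopted here.}
$\langle[p],[D]\rangle=\Ind_{(p_-\cdot p_+)}(p_-Fp_+)$. Set
$$
D'=D\;,\qquad H=h\gamma\;,\qquad J=\gamma\;.
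$$
In both cases $J$ is a self-adjoint unitary anticommuting with $D'$, and the localizer and its reduction are
$$
L_\kappa\;=\;\kappa D'+H\;,\qquad L_{\kappa,\rho}\;=\;P_\rho L_\kappa P_\rho\;,\qquad P_\rho\;=\;\chi(|D'|<\rho)\;.
$$
The norm of $D'H+HD'$ is $\|[D,a]\|$ in the odd case and $\|[D,h]\|$ in the even case. Fix $g,M>0$ such that
$$
|h|\;\geq\; g\;,\qquad \|D'H+HD'\|\;\leq\;M\;,
$$
and introduce the dimensionless parameters $\hk=\kappa M/g^2$ and $\hr=\rho g/M$.

\begin{theorem}
\label{th-Main}
Suppose that $0<\hk<2$ and $\hr\geq(2\hk)^{-1/2}+8$, which is \eqref{eq-New}. Then $L_{\kappa,\rho}$ is invertible on $\Ran(P_\rho)$, and in the odd and even case respectively
$$
\langle[u],[D]\rangle\;=\;\tfrac12\,\Sig(L_{\kappa,\rho})\;,
\qquad
\langle[p],[D]\rangle\;=\;-\tfrac12\,\Sig(L_{\kappa,\rho})\;.
$$
\end{theorem}

Both \eqref{eq-Old} and its version from \cite{CS} quoted above force $\hk<1/5.56$ and $\hr>2/\hk$. Therefore they imply \eqref{eq-New}. For flat $h$ the threshold is given by the function
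$$
\rho_\flat(k)\;=\;
\begin{cases}
(2k)^{-1/2}\;, & 0<k\leq\frac29\;,\\[1mm]
\big(3-2\sqrt{2-k}\,\big)/k\;, & \frac29\leq k<2\;.
\end{cases}
$$
One has $\rho_\flat(1)=1$, and $\rho_\flat(k)<\frac32$ for $\frac29<k<2$.

\begin{theorem}
\label{th-Flat}
If $h^2=g^2$, the conclusions of Theorem~\ref{th-Main} hold whenever $0<\hk<2$ and $\hr>\rho_\flat(\hk)$. In particular, they hold under \eqref{eq-Clean} if $\rho\geq3M/(2g)$, and they hold for $\kappa=g^2/M$ and every $\rho>M/g$.
\end{theorem}

\begin{theorem}
\label{th-Opt}
Let $g,M,\kappa,\rho>0$ satisfy one of the following:
$$
\text{\rm (i) }\hk\geq2\;,\qquad
\text{\rm (ii) }\hr<1\;,\qquad
\text{\rm (iii) }\hk\leq1\text{ and }\hr<\rho_\flat(\hk)\;,\qquad
\text{\rm (iv) }\hr<(2\hk)^{-1/2}+\tfrac4{25}\;.
$$
Then there are finite-dimensional odd and even examples, with the usual trace, in which $L_{\kappa,\rho}$ is not invertible. In the even ones, $\frac12\Sig(L_{\kappa,\rho})$ is not an integer. In the cases {\rm (i)}--{\rm (iii)} one can arrange $h^2=g^2$.
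\end{theorem}

Hence the range of $\kappa$ in Theorem~\ref{th-Main} is optimal, and for each $\kappa$ in that range the critical radius is known up to an additive multiple of $M/g$. For flat $h$, the critical radius is known exactly if $\hk\leq1$, and the infimum of the admissible radii is $M/g$. Apart from boundary points, only the region $1<\hk<2$, $1<\hr<\rho_\flat(\hk)$ remains undecided for flat $h$. The proof also gives a bound on the localizer gap, valid for general $h$.

\begin{proposition}
\label{prop-Gap}
If $\hr>4.1$ and $\Gamma>0$ satisfies
$$
\Gamma^2+\Big(\frac{1+\Gamma/\hk}{\hr-4.1}\Big)^2\;\leq\;1\;,
\qquad\text{then}\qquad
|L_{\kappa,\rho}|\;\geq\;g\,\Big(\Gamma-\frac{\hk}{2\Gamma}\Big)\,P_\rho\;.
$$
\end{proposition}

Replacing $H$ by $H/g$ and $D'$ by $gD'/M$ turns $(\kappa,\rho)$ into $(\hk,\hr)$. We therefore assume $g=M=1$ in Sections~\ref{sec-Inv} to \ref{sec-Opt}, and write
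$$
r\;=\;(2\kappa)^{-1/2}\;,\qquad \epsilon\;=\;1-\tfrac\kappa2\;,\qquad R\;=\;\rho-4.1\;.
$$

\section{Invertibility of the reduced localizer}
\label{sec-Inv}

This section uses neither a grading nor a trace. A {\it normalized pair} $(D,H)$ consists of an invertible self-adjoint $D$ and a bounded self-adjoint $H$ preserving $\Dom(D)$, such that
$$
H^2\;\geq\;1\;,\qquad \|B\|\;\leq\;1\;,\qquad\text{where }B\;=\;DH+HD\;.
$$
Let $P$ be any projection that commutes with $D$ and satisfies $Q:=1-P\leq\chi(|D|\geq\rho)$. It will matter in Section~\ref{sec-Index} that $P$ need not be a spectral projection. Let $L_P=P(\kappa D+H)P$, a self-adjoint operator on $\Ran(P)$.

\begin{proposition}
\label{prop-Inv}
Let $0<\kappa<2$. Then $L_P$ is invertible in each of the following cases:
$$
\text{\rm (a) }\ \rho\geq r+8\;,\qquad\qquad\text{\rm (b) }\ H^2=1\ \text{ and }\ \rho>\rho_\flat(\kappa)\;.
$$
\end{proposition}

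Put $K=H^{-1}$, so that $\|K\|\leq1$. Differentiating $e^{itD}He^{itD}$ on $\Dom(D)$ gives
\begin{equation}
\label{eq-Lip}
\|e^{itD}H-He^{-itD}\|\;\leq\;|t|\;.
\end{equation}
Multiplying by $K$ on both sides shows that $\|(e^{-itD}-1)K\psi\|\leq|t|(\|\psi\|+\|D\psi\|)$ for $\psi\in\Dom(D)$. Hence $K$ preserves $\Dom(D)$, and there
\begin{equation}
\label{eq-K}
DK+KD\;=\;KBK\;.
\end{equation}
The first lemma shows that the bound $|D|\geq\rho$ on $\Ran(Q)$ survives, up to an additive constant, when lengths are measured by $\|K\cdot\|$. Tapering functions and their Fourier estimate come from \cite{LS}. Here they are used on all scales at once.

\begin{lemma}
\label{lem-Loc}
If $\rho>4.1$ and $\zeta\in\Dom(D)\cap\Ran(Q)$, then $\|KD\zeta\|\geq R\,\|K\zeta\|$.
\end{lemma}

\noindent {\bf Proof.}
Let $G\in C^1_c(\RM)$ be even and piecewise $C^2$. Its Fourier transform is even, so \eqref{eq-Lip} yields
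$$
\|[G(D),H]\|\;\leq\;\frac1{2\pi}\int_\RM|t\,\widehat G(t)|\,dt\;\leq\;\big(\|G'\|_2\,\|G''\|_2\big)^{1/2}\;.
$$
The last step is Carlson's inequality. It follows from the Cauchy-Schwarz inequality with the weight $\lambda^2+t^2$, where $\lambda=\|G''\|_2/\|G'\|_2$.

Let $\omega(\sigma)=3\sigma^2-2\sigma^3$ on $[0,1]$ and $\omega(\sigma)=1$ for $\sigma\geq1$. Set $s(x)=\max\{\rho-|x|,0\}$ and $G_\ell(x)=\omega(s(x)/\ell)$. For $0<\ell\leq\rho$ one has $\|G_\ell'\|_2^2=12/(5\ell)$ and $\|G_\ell''\|_2^2=24/\ell^3$. Hence $\|[G_\ell(D),H]\|\leq c/\ell$ with $c=2.76$.

We may assume that $\eta=K\zeta$ is a unit vector. Put $m(\ell)=\|G_\ell(D)\eta\|^2\leq1$. Since $G_\ell(D)H\eta=G_\ell(D)\zeta=0$ and $|H|\geq1$,
$$
m(\ell)\;\leq\;\|HG_\ell(D)\eta\|^2\;=\;\|[H,G_\ell(D)]\eta\|^2\;\leq\;c^2/\ell^2\;,\qquad 0<\ell\leq\rho\;.
$$
For $\lambda,\sigma\in[0,1]$ one has $\omega(\lambda\sigma)\leq\omega(\lambda)\omega(\sigma)$, because $(3-2\lambda\sigma)/(3-2\sigma)$ is nondecreasing in $\sigma$. Thus $m(\ell)\leq\omega(\rho/\ell)^2\,c^2/\rho^2$ for $\ell\geq\rho$. From $\int_0^1\omega(\sigma)^2\sigma^{-2}d\sigma=\frac45$ one gets $\int_0^\infty\omega(s/\ell)^2d\ell=\frac95s$ and $\int_\rho^\infty\omega(\rho/\ell)^2d\ell=\frac45\rho$. Splitting the integral at $c$ and $\rho$,
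$$
\tfrac95\,\langle\eta,s(D)\eta\rangle\;=\;\int_0^\infty m(\ell)\,d\ell\;\leq\;c+\Big(c-\frac{c^2}\rho\Big)+\frac{4c^2}{5\rho}\;\leq\;2c\;.
$$
Consequently $\|D\eta\|\geq\langle\eta,|D|\eta\rangle\geq\rho-\frac{10}9c>\rho-3.1$. Finally $KD\zeta=KB\eta-D\eta$ by \eqref{eq-K}, and $\|KB\eta\|\leq1$.
\EndProof

From now on $(\cdot,\cdot)$ denotes the real part of the inner product. To a unit vector $\psi\in\Dom(D)\cap\Ran(P)$ we associate
$$
\xi=D\psi\,,\quad \alpha=PH\psi\,,\quad \phi=QH\psi\,,\quad \zeta=D^{-1}\phi\,,\quad v=K\psi\,,\quad\eta=K\zeta\,,\quad\theta=K\phi\,,
$$
and the numbers $d=\|\xi\|$, $n=\|\eta\|$, $b=(\xi,\eta)$ and $\delta=(\psi,\theta)$. Then $L_P\psi=\kappa\xi+\alpha$ and $\theta=\psi-K\alpha$. By \eqref{eq-K}, $(Kx,BKy)=(Dx,Ky)+(Kx,Dy)$ for $x,y\in\Dom(D)$. Together with the definition of $B$, this gives
\begin{equation}
\label{eq-Ids}
(\psi,B\psi)=2(\xi,\alpha)\,,\quad
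(v,Bv)=2(\xi,v)\,,\quad
(v,B\eta)=b+\delta\,,\quad
(\eta,B\eta)=-2(\alpha,\eta)\,.
\end{equation}
The last identity uses $(\phi,\eta)=(\theta,\zeta)$ and $(\psi,\zeta)=0$. For $\rho>4.1$, Lemma~\ref{lem-Loc} states that
\begin{equation}
\label{eq-nTheta}
n\;\leq\;\|\theta\|/R\;.
\end{equation}
The next lemma contains Proposition~\ref{prop-Gap}.

\begin{lemma}
\label{lem-Gap}
If $R>0$, $\Gamma>0$ and $\Gamma^2+(1+\Gamma/\kappa)^2R^{-2}\leq1$, then $|L_P|\geq\Gamma-\kappa/(2\Gamma)$ on $\Ran(P)$.
\end{lemma}

\noindent {\bf Proof.}
The third identity in \eqref{eq-Ids} and \eqref{eq-nTheta} give $\delta\leq(1+d)n\leq(1+d)\|\theta\|/R$. Therefore
$$
\|\alpha\|^2\;\geq\;\|K\alpha\|^2\;=\;1-2\delta+\|\theta\|^2\;\geq\;1-(1+d)^2R^{-2}\;.
$$
It follows that $X=\max\{\|\kappa\xi\|,\|\alpha\|\}$ is at least $\Gamma$. By the first identity in \eqref{eq-Ids}, $(\kappa\xi,\alpha)\geq-\kappa/2$. Pairing $L_P\psi=\kappa\xi+\alpha$ with the longer of its two summands gives $X\|L_P\psi\|\geq X^2-\kappa/2$. Since $X-\kappa/(2X)$ increases with $X$, the claim follows.
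\EndProof

\noindent {\bf Proof} of Proposition~\ref{prop-Inv}.
{\it Case {\rm (a)} with $\kappa\leq\frac32$.} Here $\epsilon^{-1/2}\leq2$ and $\epsilon^{-1/2}\leq\epsilon^{-1}\leq1+2\kappa$. Hence
$$
(1+r)\,\epsilon^{-1/2}\;\leq\;2+r+\sqrt{2\kappa}\;<\;r+3.9\;\leq\;R\;.
$$
This says that $\Gamma=\kappa r=\sqrt{\kappa/2}$ satisfies the hypothesis of Lemma~\ref{lem-Gap} with strict inequality. A slightly larger $\Gamma$ then gives a positive lower bound on $|L_P|$.

\vspace{.2cm}

In the remaining cases, suppose that $L_P$ is not invertible. Then $\kappa\xi+\alpha\to0$ along some sequence of unit vectors $\psi$. All the associated vectors stay bounded. After passing to a subsequence, the finitely many inner products occurring below converge, and we use the same symbols for their limits. In these limits $\alpha$ may be replaced by $-\kappa\xi$. The first identity in \eqref{eq-Ids} then gives $2\kappa d^2\leq1$, that is, $d\leq r$. Moreover,
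\begin{equation}
\label{eq-Limit}
\delta=1+\kappa(v,\xi)\,,\qquad
(v,Bv)=\tfrac2\kappa(\delta-1)\,,\qquad
(v,B\eta)=b+\delta\,,\qquad
(\eta,B\eta)=2\kappa b\,.
\end{equation}
As $(v,Bv)\geq-1$, one has $\delta\geq\epsilon>0$.

\vspace{.2cm}

{\it Case {\rm (a)} with $\frac32<\kappa<2$.} Let $\Theta=(2\delta-\epsilon)^{1/2}>0$. Both $\|\theta\|^2=\|\psi+\kappa K\xi\|^2$ and $\|v+\kappa\xi\|^2$ are at most $1+2\kappa(v,\xi)+\kappa^2d^2\leq\Theta^2$. For the nonnegative operator $1+B$, one has
$$
(v,(1+B)v)\;\leq\;\tfrac2\kappa(\delta-\epsilon)\;\leq\;\Theta^2/\kappa\;,\qquad(\eta,(1+B)\eta)\;\leq\;2n^2\;.
$$
By the Cauchy-Schwarz inequality, $(v,(1+B)\eta)\leq2r\,\Theta\, n$. On the other hand, \eqref{eq-Limit} shows
$$
\delta\;=\;(v,(1+B)\eta)\,-\,(v+\kappa\xi,\eta)\,+\,(\kappa-1)\,b\;,
\qquad |b|\;\leq\;\frac{n^2}{2\kappa}\;.
$$
Since $n\leq\Theta/R$ by \eqref{eq-nTheta}, we obtain
$$
\tfrac12\Theta^2\;\leq\;\delta\;\leq\;(2r+1)\,\Theta\,n+\tfrac14n^2\;\leq\;\Theta^2\Big(\frac{2r+1}R+\frac1{4R^2}\Big)\;.
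$$
Hence $R\leq4r+2+\frac1{2R}$. As $3r<\sqrt3$ and $R>4$, this gives $R<r+\sqrt3+\frac{17}8<r+3.9$, contrary to (a).

\vspace{.2cm}

{\it Case {\rm (b)}.} Now $K=H$ is unitary. Hence $\|v\|=1$, $(v,\eta)=(\psi,\zeta)=0$ and $(v,\xi)=(\alpha,\xi)=-\kappa d^2$. Thus $\|\phi\|^2=1-\kappa^2d^2=\delta$, and we write $t=\sqrt\delta$. One has $n=\|\zeta\|\leq t/\rho$, and $n>0$ because $0<\delta\leq(1+d)n$. Since $\eta$ is orthogonal to $v$,
$$
|b|\;\leq\;n\,\|\xi-(v,\xi)v\|\;=\;n\,d\,t\;.
$$
Define $x$ and $y$ by $b=-xtn$ and $y=t/n$, so that $|x|\leq d\leq r$ and $y\geq\rho$. By \eqref{eq-Limit}, the matrix of the form $1+B$ on the orthonormal pair $v,\eta/n$ is
$$
\begin{pmatrix}1-2\kappa d^2&t(y-x)\\ t(y-x)&1-2\kappa xy\end{pmatrix}\;\geq\;0\;.
$$
In particular $1-2\kappa xy\geq0$ and $(1-\kappa^2d^2)(y-x)^2\leq(1-2\kappa d^2)(1-2\kappa xy)$. For $\kappa<2$, the ratio $(1-2\kappa d^2)/(1-\kappa^2d^2)$ decreases in $d\in[0,r]$. Therefore $d$ may be replaced by $|x|$ in the last inequality, which then rearranges to
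$$
(y-x)^2\;\leq\;\big(1-\kappa x(x+y)\big)^2\;.
$$
The bracket on the right is the mean of $1-2\kappa x^2$ and $1-2\kappa xy$, so it is nonnegative. Hence $y-x\leq1-\kappa x(x+y)$. As $1+\kappa x\geq1-\kappa r>0$, this means
\begin{equation}
\label{eq-Phi}
y\;\leq\;\Phi(x)\;:=\;\frac{1+x-\kappa x^2}{1+\kappa x}\;=\;\frac1\kappa\Big(3-(1+\kappa x)-\frac{2-\kappa}{1+\kappa x}\Big)\;.
\end{equation}
On $x>-1/\kappa$, the function $\Phi$ increases up to $x_0=(\sqrt{2-\kappa}-1)/\kappa$ and then decreases. One has $x_0\geq r$ exactly when $\kappa\leq\frac29$, and $\Phi(r)=r$. Thus $\Phi(x)\leq\Phi(x_*)=\rho_\flat(\kappa)$, where $x_*=\min\{r,x_0\}$. We arrive at $\rho\leq\rho_\flat(\kappa)$, contrary to (b).
\EndProof

\section{Proof of the index formulas}
\label{sec-Index}

Assume the hypotheses of Theorem~\ref{th-Main} or of Theorem~\ref{th-Flat}. Then $(D',H)$ is a normalized pair, and $L_{\kappa,\rho}$ is invertible by Proposition~\ref{prop-Inv}. As in \cite{LS3,SS,vdD}, the signature and the pairing are both compared with the spectral flow from $\kappa D'$ to $L_\kappa$. Write
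$$
\Pi_\pm\;=\;\chi(\pm D'>0)\;,\qquad E_\pm\;=\;\chi(\pm H>0)\;.
$$
The first comparison uses the Lyapunov argument familiar from inertia theorems for matrices \cite{OS}.

\begin{lemma}
\label{lem-Infinite}
For $0<\kappa<2$, the operator $L_\kappa$ is invertible and
$$
\SF(\kappa D',L_\kappa)\;=\;\tau(\Pi_-\cap E_+)\,-\,\tau(\Pi_+\cap E_-)\;.
$$
\end{lemma}

\noindent {\bf Proof.}
By \eqref{eq-K}, $KL_\kappa+L_\kappa K=2+\kappa KBK\geq2\epsilon$ on $\Dom(D')$. Hence $\|L_\kappa\psi\|\geq\epsilon\|\psi\|$, and
$$
Z\;:=\;KL_\kappa^{-1}+L_\kappa^{-1}K\;\geq\;2\epsilon\,L_\kappa^{-2}\;.
$$
For $0\neq\psi\in\Ran(E_\pm)$, the vector $\psi_s=e^{\mp sK}\psi$ tends to $0$ as $s\to\infty$. Integrating the derivative of $\langle\psi_s,L_\kappa^{-1}\psi_s\rangle$ gives
$$
\pm\,\langle\psi,L_\kappa^{-1}\psi\rangle\;=\;\int_0^\infty\langle\psi_s,Z\psi_s\rangle\,ds\;>\;0\;.
$$
With $\Lambda_\pm=\chi(\pm L_\kappa>0)$, it follows that $E_+\cap\Lambda_-=E_-\cap\Lambda_+=0$.

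Next, \eqref{eq-Sign} shows that
$$
\sgn(D')H+H\,\sgn(D')\;=\;\frac1\pi\int_\RM(D'+iy)^{-1}B\,(D'-iy)^{-1}\,dy\;\in\;\Kk\;.
$$
By functional calculus modulo $\Kk$, also $\sgn(D')$ and $\sgn(H)$ anticommute modulo $\Kk$. Therefore $(\Pi_+-E_+)^2-\frac12\in\Kk$, and so $\|\Pi_+-E_+\|_\ess<1$. Moreover $\Lambda_+-\Pi_+\in\Kk$ by Lemma~\ref{lem-SF}. Now \eqref{eq-Add} gives
$$
0\;=\;\ec(E_+,\Lambda_+)\;=\;\ec(E_+,\Pi_+)\,+\,\SF(\kappa D',L_\kappa)\;,
$$
which is the claim.
\EndProof

For the second comparison, a rotation of the kind common in $K$-theory moves the exterior region into a trivial second copy of the system.

\begin{lemma}
\label{lem-Rotation}
$\SF(\kappa D',L_\kappa)=\frac12\Sig(L_{\kappa,\rho})$.
\end{lemma}

\noindent {\bf Proof.}
Let $P=P_\rho$ and $Q=1-P$. The operators $\widetilde D=D'\oplus D'$ and $\widetilde H=H\oplus J$ form a normalized pair, and $\widetilde H^2=1$ if $H^2=1$. The unitaries
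$$
U_\vartheta\;=\;\begin{pmatrix}P+\cos\vartheta\;Q&-\sin\vartheta\;Q\\ \sin\vartheta\;Q&P+\cos\vartheta\;Q\end{pmatrix}\;,\qquad\vartheta\in[0,\tfrac\pi2]\;,
$$
commute with $\widetilde D$. Hence $(\widetilde D,U_\vartheta^*\widetilde HU_\vartheta)$ is again a normalized pair. The projection $e=1\oplus P$ commutes with $\widetilde D$ and satisfies $1-e\leq\chi(|\widetilde D|\geq\rho)$. By Proposition~\ref{prop-Inv}, all the operators
$$
T_\vartheta\;=\;e\,\big(\kappa\widetilde D+U_\vartheta^*\widetilde HU_\vartheta\big)\,e
$$
are invertible on $\Ran(e)$. Lemma~\ref{lem-SF}, applied in the corner defined by $e$, shows that $\SF(\kappa\widetilde De,T_\vartheta)$ does not depend on $\vartheta$.

Let $L'=\kappa D'+J$. Then $T_0=L_\kappa\oplus PL'P$. Since $U_{\pi/2}\,e\,U_{\pi/2}^*=P\oplus1$, conjugation by $U_{\pi/2}$ turns $T_{\pi/2}$ into $L_{\kappa,\rho}\oplus L'$. Consequently
$$
\SF(\kappa D',L_\kappa)+\SF(\kappa D'P,PL'P)\;=\;\SF(\kappa D'P,L_{\kappa,\rho})+\SF(\kappa D',L')\;.
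$$
For all real $\lambda$, the operator $\kappa D'+\lambda J$ commutes with $P$ and has the invertible square $\kappa^2(D')^2+\lambda^2$. Thus the two terms containing $L'$ vanish by Lemma~\ref{lem-SF}. Finally, $P$ is $\tau$-finite and $J$ exchanges $\Pi_+P$ and $\Pi_-P$, so
$$
\SF(\kappa D'P,L_{\kappa,\rho})\;=\;\tau\big(\chi(L_{\kappa,\rho}>0)\big)-\tfrac12\tau(P)\;=\;\tfrac12\Sig(L_{\kappa,\rho})\;.
$$
\EndProof

\noindent {\bf Proof} of Theorems~\ref{th-Main} and \ref{th-Flat}.
It remains to evaluate the two traces in Lemma~\ref{lem-Infinite}. In the odd case, $\Pi_+=\Pi\oplus(1-\Pi)$, and $E_\pm$ consists of the vectors $(u\psi,\pm\psi)$. Passing to the second and to the first component respectively gives
$$
\Pi_-\cap E_+\;\sim\;\Ker(\Pi u\Pi)\cap\Pi\;,\qquad\Pi_+\cap E_-\;\sim\;\Ker(\Pi u^*\Pi)\cap\Pi\;.
$$
In the even case, $E_+=\diag(1-p_+,p_-)$, and $\Pi_\pm$ consists of the vectors $(\psi,\pm F\psi)$. In the same way,
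$$
\Pi_-\cap E_+\;\sim\;\Ker(p_+F^*p_-)\cap p_-\;,\qquad\Pi_+\cap E_-\;\sim\;\Ker(p_-Fp_+)\cap p_+\;.
$$
Each of these maps, multiplied by $\sqrt2$, is a partial isometry in the algebra, so the traces agree. Hence $\SF(\kappa D',L_\kappa)$ equals $\langle[u],[D]\rangle$ in the odd case and $-\langle[p],[D]\rangle$ in the even case. Lemma~\ref{lem-Rotation} concludes the proof.
\EndProof

\section{Optimality of the bounds}
\label{sec-Opt}

This section proves Theorem~\ref{th-Opt}. In each case we construct a normalized pair of matrices $(D,H)$ such that, for $P=\chi(|D|<\rho)$ and on $\Ran(P)$,
\begin{equation}
\label{eq-Bad}
\dim\Ker\big(P(\kappa D+H)P\big)=1\;,\qquad P(-\kappa D+H)P\ \text{ is negative definite}\;.
\end{equation}
This suffices. Let $\sigma_1,\sigma_3$ be the Pauli matrices and take $D\otimes\sigma_1$ as Dirac operator. For the even example let $\gamma=1\otimes\sigma_3$ and $h=H\otimes\sigma_3$, with $\Aa$ the algebra of all matrices commuting with $\gamma$. For the odd example let $a=H\otimes\sigma_3$, with $\Aa$ the full matrix algebra. The commutator with the Dirac operator has norm $\|B\|\leq1$. The even localizer is unitarily equivalent to $(\kappa D+H)\oplus(-\kappa D+H)$, and the odd one to the sum of the four operators $\pm\kappa D\pm H$. By \eqref{eq-Bad}, both reductions are singular. The even one has a one-dimensional kernel in a space of even dimension, so its signature is odd.

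\vspace{.2cm}

{\it Cases {\rm (ii)} and {\rm (iii)}.} For $0<x<\rho$ with $\kappa x\leq1$, let $t=\sqrt{1-\kappa^2x^2}$ and
$$
D\;=\;\begin{pmatrix}x&0\\0&-\rho\end{pmatrix}\;,\qquad H\;=\;\begin{pmatrix}-\kappa x&t\\ t&\kappa x\end{pmatrix}\;.
$$
Then $H^2=1$ and \eqref{eq-Bad} holds. One computes $B=-\kappa x(x+\rho)+(x-\rho)H$. Thus $\|B\|=\kappa x(x+\rho)+\rho-x$, and $\|B\|\leq1$ is equivalent to $\rho\leq\Phi(x)$, with $\Phi$ as in \eqref{eq-Phi}. Since $\Phi(0)=1$, any sufficiently small $x$ works if $\rho<1$.

Now let $\kappa\leq1$ and $1\leq\rho<\rho_\flat(\kappa)$. Then $\kappa<1$, and $\Phi$ increases from $1$ to $\rho_\flat(\kappa)$ on $[0,x_*]$, with $x_*>0$. If $\rho=1$, any small $x$ works again. Otherwise choose $x\in(0,x_*)$ with $\Phi(x)=\rho$. Because $x<r$, one has $\kappa x<1$ and $\rho-x=(1-2\kappa x^2)/(1+\kappa x)>0$, as required.

\vspace{.2cm}

{\it Case {\rm (i)}.} By (ii) we may assume $\rho\geq1$. Take the numbers $D=1/\kappa$ and $H=-1$. Then $\|B\|=2/\kappa\leq1$, $P=1$, and \eqref{eq-Bad} holds.

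\vspace{.2cm}

{\it Case {\rm (iv)}.} Again assume $\rho\geq1$. Let $X=\diag(x_1,x_2)=\diag(\rho,\rho-\frac14)$, $Y=\diag(\rho,\rho+\frac1{20})$ and
$$
w=\frac15\begin{pmatrix}3\\4\end{pmatrix},\qquad
T=\begin{pmatrix}30&0\\-16&2\end{pmatrix},\qquad
A=-\int_0^\infty e^{-sX}ww^*e^{-sX}\,ds\;.
$$
Then $A\leq0$, $\|A\|\leq1/(2x_2)\leq\frac23$ and $XA+AX=-ww^*$. For $\lambda\in[0,1]$ put
$$
D=\begin{pmatrix}X&0\\0&-Y\end{pmatrix},\qquad H_\lambda=\begin{pmatrix}\lambda A&T^*\\T&0\end{pmatrix}.
$$
The squared Hilbert-Schmidt norm of $T^{-1}$ is $\frac{290}{900}<\frac9{25}$. Hence $|H_\lambda|\geq\|T^{-1}\|^{-1}-\frac23>1$, uniformly in $\lambda$. Furthermore,
$$
DH_\lambda+H_\lambda D=\begin{pmatrix}-\lambda ww^*&C^*\\C&0\end{pmatrix},\qquad C=TX-YT=\frac15\begin{pmatrix}0&0\\4&-3\end{pmatrix}.
$$
As $Cw=0$ and $\|C\|=1$, this anticommutator has norm $1$. Let $\bar x=\langle w,Xw\rangle=\rho-\frac4{25}$, which is smaller than $r$ by hypothesis. Jensen's inequality gives
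$$
\langle w,(\kappa X+A)w\rangle\;=\;\kappa\bar x-\sum_{i,j}\frac{w_i^2w_j^2}{x_i+x_j}\;\leq\;\kappa\bar x-\frac1{2\bar x}\;<\;0\;.
$$
Choose $\nu<1$ so close to $1$ that still $|\nu H_\lambda|\geq1$ for all $\lambda$ and $\langle w,(\kappa X+\nu A)w\rangle<0$. Keeping $A$ and $T$ fixed, lower $x_1$ so slightly that the last inequality persists and all $(D,\nu H_\lambda)$ are normalized pairs. Now $P$ projects onto the first two coordinates, and
$$
P(\pm\kappa D+\nu H_\lambda)P\;=\;\pm\kappa X+\nu\lambda A\;.
$$
With the lower sign, this matrix is negative definite. With the upper sign, it is positive definite at $\lambda=0$ and has a negative eigenvalue at $\lambda=1$. So it is singular for some $\lambda\in(0,1)$. Its off-diagonal entries do not vanish there, and hence its kernel is one-dimensional. This proves \eqref{eq-Bad} and Theorem~\ref{th-Opt}.
\EndProof

The pair $D=\frac12$, $H=-1$ has $|L_\kappa|=1-\frac\kappa2$ for $\kappa<2$. The bound of Proposition~\ref{prop-Gap} tends to this value as $\rho\to\infty$, so it is optimal in that limit.

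\section{Application to topological insulators}
\label{sec-App}

In Section~7 of \cite{SS}, $h$ is a gapped homogeneous Hamiltonian over $\ZM^d$, the operator $D$ is built from $n$ of the position operators, and $\tau$ is an averaged trace per volume in the other $d-n$ directions. The pairing is a weak invariant if $n<d$, and $L_{\kappa,\rho}$ acts on a cylinder whose cross-section is an $n$-dimensional ball of radius $\rho$. The conditions \eqref{eq-Old} require $\rho>24\|h\|M/g^2$ and then give the localizer gap $g/2$. By Theorem~\ref{th-Main}, the invariant is already obtained with
$$
\kappa\;=\;\frac{g^2}{2M}\;,\qquad\rho\;\geq\;\frac{9M}g\;.
$$
Proposition~\ref{prop-Gap} with $\Gamma=0.83$ shows that $|L_{\kappa,\rho}|\geq\frac g2P_\rho$ still holds for this choice. When the gap closes while $\|h\|$ and $M$ stay fixed, as near a topological phase transition, the number of sites in the cross-section thus needs to grow only like $g^{-n}$ rather than $g^{-2n}$. By Theorem~\ref{th-Opt}(ii), no criterion valid for all spectral triples and involving only $g$ and $M$ can guarantee a radius of smaller order.

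\end{document}
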